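\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Emden-Fowler ground states and Yamabe constants]{{\bf Emden-Fowler ground states on the hyperbolic space\\[6pt]
and the Yamabe constant of $\HH^k_c\times\Sp^d$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\HH^k_c$ be the hyperbolic space of curvature $-c^2$, where $0\le c<1$. For all $k,d\ge2$ we prove that the minimizers of the Yamabe functional of $\HH^k_c\times\Sp^d$ are constant along the sphere. They are therefore the radial ground states of a subcritical Emden-Fowler equation on $\HH^k_c$. We also prove that the Yamabe constant increases strictly with $c$. This confirms two conjectures of Ammann, Dahl and Humbert, and it determines the constants of their surgery formula for the Yamabe invariant in every codimension at least four.
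\end{abstract}
\maketitle

\section{\bf Introduction}

This paper is concerned with the equation
\begin{equation}\label{EF}
-\Delta u+\lambda u=\frac{n(n-2)}4\,u^{\frac{n+2}{n-2}}\qquad\mbox{in }\HH^k_c,
\end{equation}
where $\HH^k_c$ is the $k$-dimensional hyperbolic space of curvature $-c^2$, $\HH^k_0=\R^k$, and
\[
k,d\ge2,\qquad n=k+d,\qquad \lambda=\frac{n-2}{4(n-1)}\Big(d(d-1)-c^2k(k-1)\Big).
\]
Since $n>k$, the exponent is subcritical. Mancini and Sandeep \cite{MS} showed that the positive solution of finite energy is radial and unique. For $\lambda=0$, Bonforte, Gazzola, Grillo and V\'azquez \cite{BGGV} identified this ground state as the threshold between the positive and the sign-changing radial solutions.

Equation \eqref{EF} has a geometric origin: it is the Yamabe equation of the product of $\HH^k_c$ with the unit sphere $\Sp^d$, written for functions of the first factor. The Yamabe constant of this product is
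\begin{equation}\label{Y}
Y(c)=\frac{4(n-1)}{n-2}\ \inf_{0\ne u\in H^1(\HH^k_c\times\Sp^d)}\ \frac{\int\big(|\nabla u|^2+\lambda u^2\big)}{\|u\|_{2n/(n-2)}^2}.
\end{equation}
The question is whether the ground state of \eqref{EF} attains this infimum. Akutagawa, Florit and Petean \cite{AFP} raised it for $c=0$. Ammann, Dahl and Humbert \cite{ADH1} then found that the spaces $\HH^k_c\times\Sp^d$, $0\le c\le1$, govern the behavior of the Yamabe invariant of closed manifolds under surgery. They conjectured \cite[Section 3]{ADH1} that in this range $Y(c)$ is computed by functions on $\HH^k_c$, and that $Y(c)$ is increasing.

Earlier work gave non-sharp lower bounds for $Y(0)$ by isoperimetric comparison \cite{PR1,PR2}, and for $Y(c)$ by interpolation between $c=0$ and $c=1$ \cite{ADH3}. There is also numerical evidence in low dimensions: the infimum over functions on $\HH^k_c$ is computed in \cite{HP}, and the linear stability of the ground state for $c=0$ is checked in \cite{PR3}.

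\medskip

\noindent{\sc Results and methods.} We prove both conjectures in all dimensions, and we classify the minimizers.

The difficulty is visible at $c=1$. The product is then conformal to an open dense subset of $\Sp^n$, and its Yamabe equation has the non-symmetric extremal solutions
\begin{equation}\label{bubble}
\Big(\sqrt{1+B^2}\,\cosh r-B\cos\theta\Big)^{-\frac{n-2}2},\qquad B\in\R.
\end{equation}
Here $r$ and $\theta$ are the distances from a pole in the two factors. A proof which covers all $c<1$ must therefore lose nothing on the whole family \eqref{bubble}.

The functions \eqref{bubble} satisfy $\frac2{n-2}\nabla_{\Sp^d}u+u^{n/(n-2)}X=0$ for a vector field $X$ on $\Sp^d$. We complete the corresponding square in the Yamabe functional and drop it. What remains on each slice $\HH^k_c\times\{\xi\}$ is the energy of an Emden-Fowler equation with two powers. Our main analytic step is a differential inequality for the ground states of that equation. Its proof uses a Poho\v{z}aev-type function which decreases in $r$ when $c$ is below an explicit value $c_*$, and increases when $c$ is above it. The inequality then allows a calibration on the sphere, modelled on \eqref{bubble}.

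Several tools come from earlier work. Poho\v{z}aev functionals with hyperbolic weights are used in \cite{MS,BGGV}. The two powers form the pair of exponents studied by Del Pino and Dolbeault \cite{DD}. Uniqueness is deduced from nondegeneracy by continuation, as in \cite{FL}. The calibration follows the classical field theory of Weierstrass.

Section \ref{statements} contains the statements and Section \ref{final} some comments. The Poho\v{z}aev-type functions are introduced in Section \ref{poho}. Sections \ref{small} and \ref{large} treat the cases $c\le c_*$ and $c\ge c_*$. The main theorems are proved in Sections \ref{symmetry} and \ref{mono}.

\section{\bf Classification of minimizers. Statement of results}\label{statements}

Unless stated otherwise, $k,d\ge2$ and $0\le c<1$. We abbreviate
\[
a=k-1,\quad b=d-1,\quad m=n-1,\quad N=n-2=a+b,\quad\gamma=\frac nN,\quad\eps=1-c^2.
\]
The bottom of the spectrum of $-\Delta+\lambda$ on $\HH^k_c$ is $\rho^2$, where $\rho>0$ is given by
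\begin{equation}\label{rho}
\rho^2=\lambda+\frac{a^2c^2}4=\frac{b^2}4+\frac{ab\eps}{4m}>\frac14.
\end{equation}
Moreover $\lambda>0$ if $k=2$. Hence the following known result applies.

\medskip

\noindent{\bf Theorem A} (\cite[Theorems 1.3-1.4]{MS} for $c>0$, \cite{GNN,Kw} for $c=0$). {\sl Up to isometries, \eqref{EF} has exactly one positive solution $U_c\in H^1(\HH^k_c)$. It is radial.}

\medskip

\noindent$\bullet$ {\sc Symmetry.} We regard $U_c$ as a function on the product.

\begin{theorem}\label{main}
Let $k,d\ge2$ and $0\le c<1$. The infimum in \eqref{Y} is attained precisely by the nonzero multiples of $U_c$ and by their images under the isometries of $\HH^k_c$. In particular
\[
Y(c)=n(n-1)\left(|\Sp^d|\int_{\HH^k_c}U_c^{\frac{2n}{n-2}}\right)^{2/n}.
\]
\end{theorem}

\noindent$\bullet$ {\sc Dependence on the curvature.} Recall that $Y(1)$ is the Yamabe constant of $\Sp^n$, see \cite{ADH1}.

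\begin{theorem}\label{increasing}
For all $k,d\ge2$, the function $c\mapsto Y(c)$ is strictly increasing on $[0,1]$.
\end{theorem}

\noindent$\bullet$ {\sc The surgery constants.} Let $\sigma(\mathcal M)$ denote the Yamabe invariant of a closed manifold $\mathcal M$. The following is proved in \cite{ADH1,ADH2,ADH3}; see the summary in \cite[Sections 1 and 2]{ADH3}.

\medskip

\noindent{\bf Theorem B.} {\sl Let $1\le j\le n-3$, $k=j+1$ and $d=n-j-1$. If $\mathcal M'$ arises from a closed $n$-manifold $\mathcal M$ by a $j$-dimensional surgery, then
\[
\sigma(\mathcal M')\ge\min\{\sigma(\mathcal M),\Lambda_{n,j}\},\qquad\Lambda_{n,j}=\min\{\Lambda^{(1)}_{n,j},\Lambda^{(2)}_{n,j}\}>0.
\]
Here $\Lambda^{(1)}_{n,j}$ is the infimum of the numbers $\Lambda$ such that, for some $c\in[0,1]$, the equation $\frac{4m}N(-\Delta u+\lambda u)=\Lambda u^{2\gamma-1}$ has a nonnegative solution $u\in L^2\cap L^\infty(\HH^k_c\times\Sp^d)$ with $0<\|u\|_{2\gamma}\le1$. One has $\Lambda^{(1)}_{n,j}\ge\inf_{[0,1]}Y$. The constant $\Lambda^{(2)}_{n,j}$, which also takes solutions outside $L^2$ into account, satisfies $\Lambda^{(2)}_{n,j}\ge\Lambda^{(1)}_{n,j}$ if $j\le n-4$ or $n\le6$.}

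\medskip

By Theorem \ref{increasing}, $\inf_{[0,1]}Y=Y(0)$. By Theorem \ref{main}, the function $U_0/\|U_0\|_{2\gamma}$ shows that $\Lambda^{(1)}_{n,j}\le Y(0)$. This gives

\begin{corollary}\label{surgery}
Let $1\le j\le n-3$, $k=j+1$ and $d=n-j-1$. Then
\[
\Lambda^{(1)}_{n,j}=n(n-1)\left(|\Sp^{d}|\int_{\R^{k}}U_0^{\frac{2n}{n-2}}\right)^{2/n}.
\]
This number equals $\Lambda_{n,j}$ whenever $j\le n-4$ or $n\le6$.
\end{corollary}

\noindent$\bullet$ {\sc An equation with two powers.} For $u\in H^1(\HH^k_c)$, $\eta\in\R$ and $\kappa>0$ we set
\[
Q(u)=\int_{\HH^k_c}\big(|\nabla u|^2+\lambda u^2\big),\qquad\omega(u)=\int_{\HH^k_c}u_+^{\gamma+1},\qquad\nu(u)=\int_{\HH^k_c}u_+^{2\gamma},
\]
\[
\E_{\eta,\kappa}(u)=\frac2{N^2}\,Q(u)+\frac{d\eta}m\,\omega(u)-\frac\kappa2\,\nu(u).
\]
The nonzero critical points of $\E_{\eta,\kappa}$ are the positive $H^1$ solutions of
\begin{equation}\label{two}
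-\Delta u+\lambda u=\frac{nN}4\,\kappa\,u^{2\gamma-1}-\frac{dN}2\,\eta\,u^\gamma\qquad\mbox{in }\HH^k_c.
\end{equation}
For $(\eta,\kappa)=(0,1)$ this is \eqref{EF}. By a {\em ground state} of \eqref{two} we mean a positive radial $H^1$ solution whose Morse index among radial functions is at most one.

\begin{theorem}\label{slice}
For each $\eta\in\R$ and $\kappa>0$, equation \eqref{two} has exactly one ground state $u_{\eta,\kappa}$. It is nondegenerate among radial functions and it is $C^1$ in $(\eta,\kappa)$. The functions $\omega(\eta,\kappa)=\omega(u_{\eta,\kappa})$ and $\nu(\eta,\kappa)=\nu(u_{\eta,\kappa})$ satisfy
\begin{equation}\label{key}
(\partial_\eta-2\eta\,\partial_\kappa)\,\omega>m\,\nu\qquad\mbox{and}\qquad\partial_\eta\omega>0.
\end{equation}
\end{theorem}

\section{\bf Further remarks and open problems}\label{final}

\noindent$\bullet$ {\bf The pure Emden-Fowler equation.} If $d<k$ and $c^2=\frac{d(d-1)}{k(k-1)}$, then $\lambda=0$. The minimizer in Theorem \ref{main} is then a rescaling of the ground state $U$ of \cite{BGGV}.

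\medskip

\noindent$\bullet$ {\bf An explicit minimizer.} The threshold in our proof is given by
\begin{equation}\label{cstar}
c_*^2=\frac{db}{db+m(a+3b)}.
\end{equation}
For $c=c_*$, Lemma \ref{dichotomy} below gives $J\equiv\beta\equiv c^2$. It follows that $U_c^{-2/N}$ is an affine function of $\cosh^2(cr)$. Explicit solutions of this form also appear in \cite[Section 3]{BGGV}.

\medskip

\noindent$\bullet$ {\bf Numerical values.} The right hand side in Corollary \ref{surgery} was evaluated numerically in \cite{AFP}. The table compares it with the lower bounds of \cite{ADH3}. No numerical value is used in our proofs.
\[
\begin{array}{l|cccc}
(n,j)&(4,1)&(5,1)&(5,2)&(6,3)\\ \hline
\mbox{earlier lower bound}&38.9&56.6&45.1&49.9\\
\Lambda_{n,j}&59.40&78.19&75.40&91.68\\
\sigma(\Sp^n)&61.56&79.00&79.00&96.30
\end{array}
\]

\noindent$\bullet$ {\bf Open problems.} 1) Theorem \ref{main} concerns minimizers. Is every positive $H^1$ solution of the Yamabe equation on $\HH^k_c\times\Sp^d$, $0<c<1$, constant along the sphere?

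\noindent 2) For $j=n-3$ and $n\ge7$ we determine $\Lambda^{(1)}_{n,j}$ but not $\Lambda^{(2)}_{n,j}$. The latter involves slowly decaying solutions of infinite energy, see \cite{ADH2}.

\section{\bf Poho\v{z}aev-type functions}\label{poho}

Put $s(r)=c^{-1}\sinh(cr)$, with $s(r)=r$ if $c=0$, and $C=s'/s$. Then $C'=c^2-C^2=-s^{-2}$, and $\Delta f=f''+aCf'$ for radial $f$. We also put
\[
S_0=\frac{b\eps}m,\qquad\ell=\frac{2\lambda}N,\qquad\mbox{so that}\qquad2\ell=dS_0+(d-k)c^2.
\]
In Sections \ref{poho}--\ref{large}, $u$ is a ground state of \eqref{two} and $v=u^{-2/N}$. Equation \eqref{two} becomes
\begin{equation}\label{veq}
\Delta v+d\eta=(n\Pi-\ell)\,v,\qquad\Pi:=\frac{v'^2+\kappa}{2v^2}.
\end{equation}
It is invariant under $(v,\eta,\kappa)\mapsto(tv,t\eta,t^2\kappa)$, so in these sections we assume that
\[
\kappa+\eta^2=1.
\]

\noindent{\sc The linearized operator.} Let $\psi=v'/v$, $\mu=s^av^{-n}$ and $\av f=\int_0^\infty f\mu\dd r$. The linearization of \eqref{veq} is
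\[
\LL y=\mu^{-1}(\mu y')'+(n\Pi+\ell)\,y.
\]
Up to a positive factor, the second variation of $\E_{\eta,\kappa}$ in the radial direction $v^{-n/2}y$ is the quadratic form $\av{y'^2-(n\Pi+\ell)y^2}$ of $-\LL$. This form thus has index at most one.

Since $u\to0$ at infinity, $u$ solves $u''+aCu'=(\lambda+o(1))u$. The limiting equation has the distinct characteristic roots $-\frac{ac}2\pm\rho$, and $u\in L^2$ selects the smaller one. Hence $\psi\to\vartheta:=(ac+2\rho)/N$ and $v''/v\to\vartheta^2$. By \eqref{rho}, $\vartheta>c$ and
\begin{equation}\label{theta}
N(\vartheta-c)^2+2bc(\vartheta-c)=dS_0.
\end{equation}
For $\vartheta\ge1$ the left hand side would be at least $b\eps>dS_0$. Therefore
\begin{equation}\label{decay}
s^av^{-N}=e^{-(2\rho+o(1))r},\qquad v=e^{(\vartheta+o(1))r},\qquad c<\vartheta<1<2\rho.
\end{equation}
We call a smooth radial function $y$ {\em admissible} if $y,y',y''=O(ve^{\delta r})$ for every $\delta>0$. The functions $1$, $v$ are admissible. By the same linear asymptotics, so is every radial $y$ such that $v^{-n/2}y\in H^1$ and $\LL y$ is smooth and bounded. All the boundary terms at infinity which occur below are $O(s^av^{-N}e^r)$, and so they vanish by \eqref{decay}.

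Differentiating \eqref{veq} gives $\LL v'=av'/s^2$. If $v'$ vanished at some $r_1>0$, its restrictions to $(0,r_1)$ and $(r_1,\infty)$ would span a plane on which the form of $-\LL$ is negative. Thus $v'>0$ on $(0,\infty)$. Also $v''(0)>0$, since otherwise $v$ would be constant.

\medskip

\noindent{\sc The auxiliary functions.} We define
\[
M=C\psi,\qquad R=\frac{v''}v-M,\qquad S=M-c^2-\frac\eta v,\qquad P=dS+mR,
\]
and we define $J$ by
\[
NP=anJ+db\eps.
\]
These are smooth functions of $r^2$, with $M>0$ and $R(0)=0$. Equation \eqref{veq} reads
\begin{equation}\label{alg}
R+kM+d\eta/v=n\Pi-\ell.
\end{equation}
We have $\psi'=M+R-\psi^2$ and $\Pi'=\psi(M+R-2\Pi)$. Differentiating $M$, $S$ and \eqref{alg}, we obtain
\begin{gather}
\big(v(M-c^2)\big)'=(vS)'=vCR,\label{Seq}\\
R'=(N\psi-kC)R+d\psi(S-S_0).\label{Req}
\end{gather}
Since $mk-d=an$, these two equations combine into the Poho\v{z}aev-type identity
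\begin{equation}\label{Jeq}
J'=N\psi J-NCR.
\end{equation}
Finally, \eqref{alg} at the origin gives
\begin{equation}\label{origin}
n(2M-c^2)=n\kappa/v^2+d(2S-S_0)\qquad\mbox{at }r=0.
\end{equation}

\begin{lemma}\label{signs}
One has $R>0$ on $(0,\infty)$, $J>0$ and $S>0$ on $[0,\infty)$, and $S(0)>S_0$.
\end{lemma}
\begin{proof}
The function $s^kv^{-N}R$ vanishes at $0$ and at infinity. By \eqref{Req} and \eqref{Seq},
\[
(s^kv^{-N}R)'=d\,s^kv^{-m}\psi\,(vS-S_0v),\qquad(vS-S_0v)'=vCR-S_0v'.
\]
At a nonpositive interior minimum its second derivative would be negative, which is absurd. Hence $R>0$. By \eqref{Jeq}, $v^{-N}J$ decreases strictly to $0$, so $J>0$. Then $dS(0)=P(0)>db\eps/N>dS_0$, and $vS$ is increasing by \eqref{Seq}.
\end{proof}

We now set
\[
\beta=\frac{CR}\psi,\qquad\tau=\frac\psi C,\qquad J_*=\frac{dS_0}{a+3b}.
\]
By \eqref{cstar}, $c-c_*$ has the same sign as $c^2-J_*$. The next lemma holds for every $\eta$.

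\begin{lemma}\label{dichotomy}
{\rm(i)} If $c\le c_*$, then $J$ is nonincreasing and $c^2\le J\le J_*$.

{\rm(ii)} If $c\ge c_*$, then $J$ and $\beta$ are nondecreasing.

\noindent In both cases $P<d\eps$.
\end{lemma}
\begin{proof}
A dot denotes the derivative with respect to $\log v$, that is, $\dot f=f'/\psi$. All our functions are smooth in this variable up to $r=0$. We have $\dot\tau=2-\tau+(\beta-c^2)/C^2$ and $R=\tau\beta$. Hence \eqref{Jeq} and \eqref{Req} become
\begin{equation}\label{beta}
\dot J=N(J-\beta),\qquad N\tau\dot\beta=anJ+dS_0-N\beta\left(k+2+\frac{\beta-c^2}{C^2}\right).
\end{equation}
Consider
\[
G=(a+3b)\Big(1-\frac{J_*}J\Big)+N\,\frac{J-c^2}{C^2}.
\]
Since $N(k+2)-an=a+3b$, it follows from \eqref{beta} that
\begin{equation}\label{G}
JG=(k+2)\dot J\ \mbox{ at }r=0,\qquad JG=\tau\ddot J\ \mbox{ at each }r>0\mbox{ where }\dot J=0.
\end{equation}
At infinity $S\to c(\vartheta-c)$ and $R\to\vartheta(\vartheta-c)$. By \eqref{theta}, $J\to J_\infty:=c(\vartheta-c)$, and $G\to0$ if $c>0$. In particular $J_\infty$ lies in the closed interval with endpoints $c^2$ and $J_*$; for $c=0$ this is trivial. Now $G>0$ where $J$ is above this interval, and $G<0$ where $J$ is below it. By \eqref{G}, $J$ has no maximum above the interval and no minimum below it. So $J$ lies between $c^2$ and $J_*$ everywhere.

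(i) Let $(r_1,r_2)$ be a component of $\{\dot J>0\}$. By \eqref{G}, $G(r_1)\ge0$. Since $J\ge c^2$ and $C$ decreases, $G$ increases strictly on $(r_1,r_2)$. If $r_2<\infty$ this contradicts \eqref{G}, which gives $G(r_2)\le0$. If $r_2=\infty$ it contradicts $G\to0$ when $c>0$. When $c=0$, the case $r_2=\infty$ is excluded by $J\to0$.

(ii) Here $c>0$ and $J\le c^2$. On a component $(r_1,r_2)$ of $\{\dot J<0\}$ we would have $G(r_1)\le0$ and $G$ strictly decreasing, while $G(r_2)\ge0$ whether or not $r_2$ is finite. So $\dot J\ge0$, and hence $0<\beta\le J\le c^2$ for $r>0$. Also $\beta(0)>0$ by \eqref{beta}. Next,
\[
\frac{N\tau\dot\beta}\beta=\frac{anJ+dS_0}\beta-N(k+2)+N\,\frac{c^2-\beta}{C^2}.
\]
On a component of $\{\dot\beta<0\}$ the right hand side would start from $0$ and increase strictly, a contradiction. So $\dot\beta\ge0$.

In both cases $J\le\max\{J_*,J_\infty\}\le dS_0/(2b)$, by \eqref{theta}. This number is smaller than $d\eps/n$, and $J<d\eps/n$ is equivalent to $P<d\eps$.
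\end{proof}

We next compute $\LL$ on three functions. By \eqref{veq} and \eqref{alg},
\[
f_0:=v\LL1=v\,(kS+R+dS_0+dc^2)+n\eta,\qquad f_2:=v\LL v=n\kappa-d\eta v.
\]
We also put
\[
f_1=dv+n\eta,\qquad\Theta=f_1-f_0.
\]
From \eqref{Seq}, \eqref{Req} and Lemma \ref{dichotomy} we get
\begin{equation}\label{Theta}
f_0'=(dc^2+P)v',\qquad\Theta'=(d\eps-P)v'>0,\qquad\Big(\frac\Theta v\Big)'=\frac{an}m\,\psi\,(S-J).
\end{equation}
The definition of $\LL$ gives
\begin{equation}\label{muv}
(\mu v')'=\mu\,(f_2/v-f_0),\qquad\mbox{hence}\qquad f_2=kv^2M+vf_0\ \mbox{ at }r=0.
\end{equation}
The third function comes from the conformal vector field $s\partial_r$.

\begin{lemma}\label{conformal}
Let $\phi=s'v-sv'$ and $w=c^2\phi+s'(S_0v+\eta)$. Then
\begin{gather}
\LL\phi=dw,\qquad w'=sv\,\big[S_0(M+c^2)-c^2(S+R)\big],\label{w}\\
\av\phi>0,\qquad\av{\phi/v}>0,\qquad\av{\Theta\phi/v}=0.\label{orth}
\end{gather}
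\end{lemma}
\begin{proof}
Using $\LL v'=av'/s^2$ we find
\[
\LL(sv')=2s'\Delta v+(1-a)c^2sv'-n\psi s'v',\qquad\LL(s'v)=s'\LL v+kc^2s'v-Nc^2sv'.
\]
By \eqref{veq}, it follows that $\LL\phi=s'[(2\ell+kc^2)v+d\eta]-dc^2sv'=dw$. The formula for $w'$ follows from $\phi'=-sv(M+R-c^2)$. Integration by parts gives
\[
\av\phi=\frac bm\av{s'v},\qquad\av{\phi/v}=\frac dn\av{s'}.
\]
Hence $\av{\phi f_1/v}$ and $\av{\phi f_0/v}=\av{\LL\phi}=d\av w$ are both equal to $\frac{db}m\av{s'v}+d\eta\av{s'}$.
\end{proof}

The bound on the Morse index yields a comparison principle.

\begin{lemma}\label{order}
Let $g=v$ if $\eta\le0$ and $g=1$ if $\eta>0$, so that $\LL g>0$. Let $y$ be admissible.

{\rm(i)} If $\LL y/\LL g$ is strictly increasing, then $y/g$ is nonincreasing.

{\rm(ii)} If $\LL y=0$, then $y/g$ is monotone.
\end{lemma}
\begin{proof}
Put $z=y/g$, $F=\LL y/\LL g$ and $\Gamma=\mu g\LL g>0$. Then $(\mu g^2z')'=\Gamma(F-z)$. Let $I$ be a component of $\{z'>0\}$, and let $\bar z$ be the mean of $z$ on $I$ for the weight $\Gamma$. Since $\mu g^2z'$ vanishes at both ends of $I$,
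\[
\int_I\mu g^2z'^2=\int_I\Gamma(z-\bar z)^2-\int_I\Gamma F(z-\bar z).
\]
Let $\tilde z$ be the continuous function which equals $z$ on $I$ and is locally constant outside $I$. For $t\in\R$, the form of $-\LL$ takes at $g(\tilde z-t)$ the value
\[
\int_0^\infty\big(\mu g^2\tilde z'^2-\Gamma(\tilde z-t)^2\big)=-\int_I\Gamma F(z-\bar z)-(\bar z-t)^2\int_I\Gamma-\int_{I^c}\Gamma(\tilde z-t)^2.
\]
In case (i) this is negative for every $t$. In case (ii) it is negative for every $t$ unless $I=(0,\infty)$. The form is also negative at $g$, and it cannot be negative definite on a plane. So $I$ does not exist in case (i), and in case (ii) it can only be $(0,\infty)$.
\end{proof}

The next two sections prove the following statement.

\begin{proposition}\label{linear}
The equation $\LL y=0$ has no nonzero admissible solution. If $V$ is admissible and $v\LL V=f_1$, then $\av V>\av1$.
\end{proposition}

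Note that $\LL(V-1)=\Theta/v$. We shall use Chebyshev's integral inequality in its strict form. If one function is strictly monotone and another is monotone and nonconstant, then their covariance is positive when they vary in the same direction, and negative otherwise.

\section{\bf The case $c\le c_*$: proof of Proposition \ref{linear}}\label{small}

\begin{lemma}\label{winc}
If $c\le c_*$, then $\Theta/v$ and $w$ are strictly increasing.
\end{lemma}
\begin{proof}
We have $NP=anJ+m(a+3b)J_*$ and $an+m(a+3b)=N(2m+d)$. So Lemma \ref{dichotomy} gives
\begin{equation}\label{Pbounds}
(2m+d)J\le P\le(2m+d)J_*=\frac{2a+3b+3}{a+3b}\,dS_0\le2dS_0.
\end{equation}
In particular $S(0)>J(0)$. By \eqref{Seq} and \eqref{Jeq}, $\big(v(S-J)\big)'=-\frac mNvJ'\ge0$. Hence $S>J$ everywhere, and $(\Theta/v)'>0$ by \eqref{Theta}.

At the origin, \eqref{origin}, Lemma \ref{signs} and \eqref{Pbounds} give
\[
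n(2M-c^2)>dS\ge(2m+d)J\ge nc^2.
\]
Thus $M(0)>c^2$, and $M>c^2$ everywhere by \eqref{Seq}. Moreover $S+R\le P/d\le2S_0$. Now \eqref{w} shows that $w'>0$.
\end{proof}

Let $g$ be as in Lemma \ref{order}. Then $\LL g$ is positive and strictly decreasing, because $\LL v=n\kappa/v-d\eta$ and $\LL1=d+n\eta/v-\Theta/v$.

We also have $\av{gw}>0$. For $\eta\le0$ this follows from \eqref{orth} and
\[
d\av{vw}=\av{\phi\LL v}=n\kappa\av{\phi/v}-d\eta\av\phi.
\]
For $\eta>0$ it follows from $w\ge w(0)>0$. Chebyshev's inequality for the measure $g\mu\dd r$ therefore yields
\begin{equation}\label{cheb}
y/g\mbox{ nonincreasing and nonconstant},\quad\av{yw}=0\quad\Longrightarrow\quad\av y>0.
\end{equation}

Suppose that $y\neq0$ is admissible and $\LL y=0$. By Lemma \ref{order} we may assume that $y/g$ is nonincreasing. It is not constant, since $\LL g\ne0$. As $d\av{yw}=\av{\phi\LL y}=0$, \eqref{cheb} gives $\av y>0$. On the other hand $\av{y\LL g}=0$, with $\LL g$ positive and strictly decreasing, so Chebyshev's inequality gives $\av y<0$. This contradiction proves the first assertion.

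Now take $y=V-1$. The quotient $\LL y/\LL g$ equals $\Theta/f_2$ if $\eta\le0$ and $\Theta/f_0$ if $\eta>0$. It is strictly increasing in both cases, because
\[
f_2^2\Big(\frac\Theta{f_2}\Big)'=n\kappa\,\Theta'-d\eta\,v^2\Big(\frac\Theta v\Big)',\qquad f_0^2\Big(\frac\Theta{f_0}\Big)'=n\eta\,\Theta'+d\,v^2\Big(\frac\Theta v\Big)'.
\]
Hence $y/g$ is nonconstant, and it is nonincreasing by Lemma \ref{order}. By \eqref{orth}, $d\av{yw}=\av{\phi\Theta/v}=0$. So \eqref{cheb} gives $\av{V-1}>0$.\qed

\section{\bf The case $c\ge c_*$: proof of Proposition \ref{linear}}\label{large}

In this range we have no sign for $w'$. We show instead that $V$ is a convex function of $v$ while $\phi$ is a concave one, and we compare the two.

Let $y\ne0$ be admissible with $v\LL y=\alpha f_1$, where $\alpha\in\R$. We write $y_v=y'/v'$ and put
\[
q=y-vy_v,\qquad\mbox{so that}\qquad(y/v)'=-qv'/v^2,\qquad(y_v)'=-q'/v.
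\]
Since $f_1$ and $f_2$ are linearly independent, $y$ is not a multiple of $v$. Thus $q\not\equiv0$. By \eqref{muv}, the equation for $y$ reads
\begin{equation}\label{qeq}
-v'q'+f_0q+f_2y_v=\alpha f_1.
\end{equation}
Define
\[
\Psi=-\mu v'^2q',\qquad\Phi=d(\alpha+\eta y_v)-(dc^2+P)q.
\]
Differentiating \eqref{qeq}, and using \eqref{Theta} and \eqref{muv}, we obtain
\begin{equation}\label{system}
\Psi'=\mu v'^2\,\Phi,\qquad\Phi'=-(dM+mR)q'-P'q.
\end{equation}
The function $\Psi$ vanishes at $0$ and at infinity, and $P'\ge0$ by Lemma \ref{dichotomy}.

\begin{lemma}\label{convex}
After possibly changing the signs of $y$ and $\alpha$, the function $q$ is nonnegative and nonincreasing. In that case $\Phi(0)\ge0$ and $\alpha>0$.
\end{lemma}
\begin{proof}
We first claim that
\begin{equation}\label{claim}
q(r_1)<0\quad\mbox{for every component }(r_1,r_2)\mbox{ of }\{q'>0\}.
\end{equation}
On such a component $\Psi$ is negative and vanishes at both ends, so $\Phi(r_1)\le0$. If $q(r_1)\ge0$, then $\Phi'<0$ on $(r_1,r_2)$ by \eqref{system}. Hence $\Psi$ is strictly decreasing there and cannot return to $0$. This proves \eqref{claim}. The claim also applies to $-q$.

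Next we show that $q$ does not change sign. If $\eta\le0$, then $f_2^2(f_1/f_2)'=dnv'>0$. Lemma \ref{order}, applied to $y$ or $-y$, shows that $y/v$ is monotone, as required.

Let $\eta>0$, and assume as we may that $q(0)\ge0$. If $q$ were negative somewhere, it would take a negative value on a component $(r_1,r_2)$ of $\{q'<0\}$. By \eqref{claim} for $-q$, we have $q(r_1)>0$. On this component $\Psi>0$, so $\Phi(r_1)\ge0$, and therefore $\alpha+\eta y_v>0$ at $r_1$. Since $y_v$ increases on $(r_1,r_2)$, this inequality persists there. So $\Phi>0$ from the zero of $q$ up to $r_2$. Then $\Psi$ cannot return to $0$ at $r_2$, a contradiction.

We may thus assume that $q\ge0$. By \eqref{claim}, $q$ is nonincreasing, so $q(0)>0$ and $\Psi\ge0$. The latter implies $\Phi(0)\ge0$.

It remains to find the sign of $\alpha$. All functions are now evaluated at $r=0$. We have $f_2>0$: this is clear if $\eta\le0$, and it follows from $f_0>0$ and \eqref{muv} if $\eta>0$. From \eqref{qeq}, the identity $\eta f_1+f_2=n$ and $\Phi\ge0$ we get
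\[
dn\alpha=df_2(\alpha+\eta y_v)+d\eta f_0q\ge\big[f_2(dc^2+P)+d\eta f_0\big]q.
\]
The bracket is positive if $\eta f_0\ge0$. Otherwise $\eta<0<f_0$. Then $f_2>vf_0$ by \eqref{muv}, and the bracket exceeds $vf_0(dc^2+P+d\eta/v)=dvf_0M>0$.
\end{proof}

The lemma excludes $\alpha=0$, which is the first assertion of Proposition \ref{linear}.

Take now $y=V$ and $\alpha=1$. No change of sign is needed in Lemma \ref{convex}, so $q$ is nonnegative and nonincreasing. The function $Z=\kappa V-\eta v$ satisfies $\LL Z=d$. Put $z_0=Z(0)/v(0)$. At the origin, \eqref{qeq} and \eqref{muv} give
\[
nz_0=dv(1+\eta V/v)+kvMq,
\]
while $\Phi(0)\ge0$ means that $1+\eta V/v\ge Mq$. Hence
\begin{equation}\label{z0}
z_0\ge v(0)M(0)q(0)>0.
\end{equation}

Let $\phi_v=\phi'/v'$ and $K=\phi-v\phi_v$, so that $(\phi/v)'=-Kv'/v^2$. We have $-\phi_v=s'+s\beta/C-c^2s/\psi$ and $(s/\psi)'=s-sR/\psi^2$. Since $\beta$ is positive and nondecreasing by Lemma \ref{dichotomy},
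\[
K'=-v(\phi_v)'=v\left[\Big(\frac{s\beta}C\Big)'+\frac{c^2sR}{\psi^2}\right]\ge0.
\]
By \eqref{origin} and Lemma \ref{signs},
\[
K=\frac{v(2M-c^2)}M>\frac\kappa{vM}\qquad\mbox{at }r=0.
\]
Together with \eqref{z0}, this gives $z_0K(r)>\kappa q(0)\ge\kappa q(r)$ for all $r$. Therefore $H=(Z-z_0\phi)/v$ satisfies
\[
H(0)=0,\qquad H'=(z_0K-\kappa q)\,v'/v^2>0.
\]

Since $K>0$, the function $\phi/v$ is strictly decreasing, whereas $\Theta$ is strictly increasing. By \eqref{orth} and Chebyshev's inequality, $\av\Theta>0$. Using \eqref{orth} and Chebyshev's inequality once more, we conclude that
\[
d\av{V-1}=\av{Z\LL(V-1)}=\av{\Theta Z/v}=\av{\Theta H}>\frac{\av\Theta\av H}{\av1}>0.
\]
The proof of Proposition \ref{linear} is complete.\qed

\section{\bf Symmetry: proofs of Theorems \ref{slice} and \ref{main}}\label{symmetry}

\noindent{\it Proof of Theorem \ref{slice}.} Let $0\le u\in H^1(\HH^k_c)$, $u\ne0$. Then $t^{-1}\frac{\rm d}{{\rm d}t}\E_{\eta,\kappa}(tu)$ is a concave quadratic polynomial in $t^{\gamma-1}$, positive at $0$. So $\E_{\eta,\kappa}(tu)$ has exactly one critical point $t>0$, which is its maximum. Define the Nehari level
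\begin{equation}\label{nehari}
\A(\eta,\kappa)=\inf_{0\le u\ne0}\ \max_{t>0}\ \E_{\eta,\kappa}(tu).
\end{equation}
By symmetrization we may restrict the infimum to radial functions. The form $Q$ is coercive, and radial $H^1$ functions embed compactly in $L^{\gamma+1}\cap L^{2\gamma}$. The standard minimization on the Nehari manifold thus gives a ground state with energy $\A(\eta,\kappa)$.

By scaling, it is enough to prove uniqueness, regularity and \eqref{key} for $\kappa=1-\eta^2$, $|\eta|<1$. By Proposition \ref{linear}, every ground state is nondegenerate among radial functions. It therefore lies on a locally unique $C^1$ branch of ground states, parametrized by $\eta$. Along the branch,
\[
\E=\frac{2Q}{mN^2}+\frac{\kappa\nu}{2m},\qquad\frac{{\rm d}\E}{{\rm d}\eta}=\frac dm\,\omega+\eta\,\nu,\qquad\omega\le\|u\|_2\,\nu^{1/2}.
\]
By Gronwall's lemma, the branch stays bounded in $H^1$ while $\eta$ stays in a compact subset of $(-1,1)$. It also stays away from $0$, by the equation and the Sobolev inequality. By compactness it subconverges, at any such endpoint, to a positive solution of index at most one, that is, to a ground state. So every branch extends to all of $(-1,1)$. Two distinct branches cannot meet, and by Theorem A there is only one ground state at $\eta=0$. This proves uniqueness and $C^1$ dependence.

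Let $V=-{\rm d}v/{\rm d}\eta$ along the branch. Differentiating \eqref{veq} gives $v\LL V=f_1$. Hence, by Proposition \ref{linear},
\[
(\partial_\eta-2\eta\,\partial_\kappa)\,\omega=m|\Sp^{k-1}|\av V>m|\Sp^{k-1}|\av1=m\nu.
\]
Scaling gives $(\eta\partial_\eta+2\kappa\partial_\kappa)\omega=-m\omega$. Combining the two relations, we get
\[
\partial_\eta\omega>m(\kappa\nu-\eta\omega).
\]
The right hand side is positive if $\eta\le0$. Let $\eta>0$. Integrating $(\mu vv')'$ and using \eqref{muv} gives $\av{f_2-vf_0+v'^2}=0$. Since $v'^2=\frac2n(vf_0-\ell v^2)-\kappa$, this reads
\[
\av{m\kappa-d\eta v}=\frac1n\av{Nvf_0+2\ell v^2}.
\]
Now $f_0>n\eta+dc^2v$ and $Ndc^2+2\ell>0$, so the right hand side exceeds $N\eta\av v$. Thus $m\kappa\nu>(N+d)\eta\omega>m\eta\omega$.\qed

\medskip

Since $\A(\eta,\kappa)=\E_{\eta,\kappa}(u_{\eta,\kappa})$, we have
\begin{equation}\label{dA}
\partial_\eta\A=\frac dm\,\omega,\qquad\partial_\kappa\A=-\frac\nu2.
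\end{equation}
In particular $\A$ is convex in $\eta$. The next lemma is the calibration. Here $\theta$ is the distance from a fixed pole of $\Sp^d$.

\begin{lemma}\label{calibration}
Let $X=B(\theta)\sin\theta\,\partial_\theta$ be a $C^1$ vector field on $\Sp^d$. Then
\[
\int_{\Sp^d}\A\Big(\frac{{\rm div}X}d,\,1+|X|^2\Big)\ge|\Sp^d|\,\A(0,1),
\]
with equality only if $X=0$.
\end{lemma}
\begin{proof}
The function $B$ is bounded, and it is $C^1$ on $(0,\pi)$. Put
\[
p(t,\theta)=(t\cos\theta,\ 1+t^2\sin^2\theta),\qquad D=(\partial_\eta-2\eta\,\partial_\kappa)\omega-m\nu>0.
\]
Since ${\rm div}X=B'\sin\theta+dB\cos\theta$, convexity in $\eta$ gives
\[
\A\Big(\frac{{\rm div}X}d,\,1+|X|^2\Big)\ge\A(p(B,\theta))+\frac1m\,\omega(p(B,\theta))\,B'\sin\theta=:L(\theta).
\]
By \eqref{dA}, with the right hand sides evaluated at $p(t,\theta)$,
\[
\partial_t\,\A(p)=\frac dm\,\omega\cos\theta-t\,\nu\sin^2\theta,\qquad\partial_\theta\,\omega(p)=-t\,(D+m\nu)\sin\theta.
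\]
These two formulas give the identity
\begin{multline*}
m\big(L(\theta)-\A(0,1)\big)\sin^{d-1}\theta\\
=\frac{\rm d}{{\rm d}\theta}\left[\sin^d\theta\int_0^{B(\theta)}\omega(p(t,\theta))\dd t\right]+\sin^{d+1}\theta\int_0^{B(\theta)}t\,D(p(t,\theta))\dd t.
\end{multline*}
The first term integrates to zero over $(0,\pi)$. The second is nonnegative, and it is positive wherever $B(\theta)\ne0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.} For $0\le u\in H^1(\HH^k_c\times\Sp^d)$ let
\[
\mathcal I(u)=\int_{\HH^k_c\times\Sp^d}\left(\frac2{N^2}\big(|\nabla u|^2+\lambda u^2\big)-\frac12\,u^{2\gamma}\right).
\]
The number $\max_{t>0}\mathcal I(tu)$ is a strictly increasing function of the quotient in \eqref{Y}. For $u=U_c$ it equals $|\Sp^d|\A(0,1)$. So $U_c$ is a minimizer as soon as
\begin{equation}\label{goal}
\max_{t>0}\,\mathcal I(tu)\ge|\Sp^d|\,\A(0,1)\qquad\mbox{for all }0\le u\ne0.
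\end{equation}

Let $u^*$ be obtained by replacing each function $u(x,\cdot)$ by its symmetric decreasing rearrangement on $\Sp^d$. This preserves all $L^p$ norms and does not increase the Dirichlet integral, see \cite{Bae}. So we may assume that $u$ depends on $\xi\in\Sp^d$ only through $\theta$. By approximation with the heat semigroup of $\Sp^d$, we may also assume that
\begin{equation}\label{regular}
\xi\mapsto u_\xi:=u(\cdot,\xi)\mbox{ is a smooth map from }\Sp^d\mbox{ to }H^1(\HH^k_c)\setminus\{0\}.
\end{equation}

Let $X$ be a $C^1$ vector field on $\Sp^d$, and put $\eta={\rm div}X/d$ and $\kappa=1+|X|^2$. Since $\gamma+1=2m/N$, an integration by parts on the sphere gives
\begin{equation}\label{square}
\mathcal I(u)=\int_{\Sp^d}\E_{\eta(\xi),\kappa(\xi)}(u_\xi)\dd\xi+\frac12\int_{\HH^k_c\times\Sp^d}\Big|\frac2N\nabla_{\Sp^d}u+u^\gamma X\Big|^2.
\end{equation}
We want to choose $X$, and a multiple of $u$, so that every slice lies on the Nehari manifold of its own functional. The function $t\mapsto\E_{\eta,\kappa}(tu_\xi)$ has its maximum at $t=1$ exactly when
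\begin{equation}\label{riccati}
{\rm div}X=h\,(1+|X|^2)-e,\qquad h(\xi):=\frac{n\,\nu(u_\xi)}{2\,\omega(u_\xi)},\quad e(\xi):=\frac{2\,Q(u_\xi)}{N\omega(u_\xi)}.
\end{equation}
The functions $h$ and $e$ are positive and $C^2$, and they depend only on $\theta$. Let $\chi=\chi(\theta)>0$ be the first eigenfunction of
\[
-{\rm div}\big(h^{-1}\nabla\chi\big)+e\chi=\lambda_1h\chi\qquad\mbox{on }\Sp^d.
\]
Clearly $\lambda_1>0$. Replacing $u$ by $tu$ multiplies $h$ by $t^{\gamma-1}$, $e$ by $t^{1-\gamma}$, and hence $\lambda_1$ by $t^{2-2\gamma}$. We may therefore normalize $u$ so that $\lambda_1=1$. Then $X=-\nabla\chi/(h\chi)$ solves \eqref{riccati}.

With this choice, \eqref{nehari} gives $\E_{\eta,\kappa}(u_\xi)\ge\A(\eta,\kappa)$ for every $\xi$. By \eqref{square} and Lemma \ref{calibration},
\begin{equation}\label{chain}
\mathcal I(u)\ge\int_{\Sp^d}\A(\eta,\kappa)+\frac12\int\Big|\frac2N\nabla_{\Sp^d}u+u^\gamma X\Big|^2\ge|\Sp^d|\,\A(0,1).
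\end{equation}
This proves \eqref{goal}.

Finally, let $u$ be any minimizer. By the strong maximum principle we may assume that $u>0$. Then $u^*$ is a minimizer too, so it is a smooth, bounded, positive solution of a Yamabe equation. The product is homogeneous and $\Sp^d$ is compact. Hence the Harnack inequality and Schauder estimates give
\[
|\nabla^iu^*(x,\xi)|\le C_i\,u^*(x,\xi')\qquad\mbox{for all }i\ge0\mbox{ and all }x,\xi,\xi'.
\]
Thus $u^*$ satisfies \eqref{regular}, and \eqref{chain} applies to a multiple of $u^*$. By minimality both inequalities in \eqref{chain} are equalities. Lemma \ref{calibration} gives $X=0$, and then $\nabla_{\Sp^d}u^*=0$. So $u$ itself is constant along $\Sp^d$. A multiple of $u$ then solves \eqref{EF}, and Theorem A completes the proof.\qed

\section{\bf Monotonicity: proof of Theorem \ref{increasing}}\label{mono}

Fix $c\in(0,1)$. We use the notation of Section \ref{poho} for $u=U_c$, $\eta=0$ and $\kappa=1$, and we put $W=s^av^{-N}$. Then
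\[
\frac{\E_{0,1}(U_c)}{|\Sp^{k-1}|}=\int_0^\infty\Big(\psi^2-\Pi+\frac\ell N\Big)W\dd r.
\]
We keep the function $v(r)$ fixed and differentiate with respect to the parameter $c$ in $s$ and $\ell$. This is legitimate by \eqref{decay}. With $\zeta=\partial_c\log s=(rC-1)/c$, the derivative is
\[
\mathcal D=a\int_0^\infty\zeta\Big(\psi^2-\Pi+\frac\ell N\Big)W\dd r-\frac{cka}{mN}\int_0^\infty W\dd r.
\]
By \eqref{alg} and \eqref{Jeq},
\[
(W\psi)'=W(n\Pi-\ell-m\psi^2),\qquad(WJ)'=WC(aJ-NR).
\]
By \eqref{alg} and the definition of $J$, we also have $N\Pi+\ell=NM-ac^2-(aJ-NR)$. Therefore
\[
m\Big(\psi^2-\Pi+\frac\ell N\Big)W=-(W\psi)'+W\Big(C\psi-\frac{ac^2}N\Big)-\frac{(WJ)'}{NC}.
\]
We integrate by parts, using $\zeta'+C\zeta=cr$ and $(\zeta/C)'=c/C^2$. This gives
\[
\frac{mN}{ac}\,\mathcal D=\int_0^\infty W\Big(Nr\psi-ac\zeta-k+\frac J{C^2}\Big)\dd r.
\]
Since $(rW)'=W(k+ac\zeta-Nr\psi)$, only the last term survives. By Lemma \ref{signs},
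\[
\mathcal D=\frac{ac}{mN}\int_0^\infty\frac{WJ}{C^2}\dd r>0.
\]

Since $\E_{0,1}(tU_c)$ has a nondegenerate maximum at $t=1$, the derivative of $\max_t\E_{0,1}(tU_c)$ with respect to the curvature parameter is $|\Sp^{k-1}|\mathcal D>0$. By Theorem \ref{main}, $U_c$ attains $Y(c)$. Using it as a test function for $Y(c')$, we obtain
\begin{equation}\label{left}
Y(c')<Y(c)\qquad\mbox{for all }c'<c\mbox{ close to }c.
\end{equation}

The function $Y$ is continuous on $(0,1)$. Indeed, by Theorem \ref{main} and a rescaling to curvature $-1$, it is a power of $c$ times a concave function of $\lambda/c^2$. By \eqref{left}, the minimum of $Y$ on a compact subinterval of $(0,1)$ can only be attained at the left endpoint. So $Y$ is strictly increasing on $(0,1)$.

It remains to include the endpoints. By \cite[Corollary 3.3]{ADH3}, for small $c$,
\[
Y(c)\ge\Big(1-\frac{c^2ka}{db}\Big)Y(0).
\]
Hence $Y(0)\le\lim_{c\downarrow0}Y(c)$. On the other side, $Y(c)\le Y(1)$ for all $c$, because no Yamabe constant exceeds that of $\Sp^n$ \cite{Aubin}. Thus $Y$ is strictly increasing on $[0,1]$.\qed

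\end{document}
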